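\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Growth Velocity and Fractal Dimension of\\[3mm]
Biharmonic Aggregates of Arbitrary Shape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
The structural transition of Biharmonic aggregates has been linked to a minimum of the growth velocity, to a radius near $60\%$ of the system size $L$, and to a decrease of the fractal dimension $d_f$. Rigorous results on these three points are derived, with the Biharmonic equation solved exactly around the aggregate. A sum rule determines a positively weighted average of the velocity for every shape. In planar geometry it leads to a sharp inequality, by which this average and the largest velocity never return to their initial value. In circular geometry the average has a minimum at a radius of order $L$ for every growth rule. For circular fronts this radius is about $0.18L$, and no deformation mode changes stability at any radius. For random growth with exponent $0<\eta<2/3$, it is proved that $d_f\ge 2-3\eta/2$ in every annular shell.

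\section{Introduction}

Electrodeposits and bacterial colonies can change from a dense to a more open form as they grow. Canessa \cite{Can95} reviewed two extensions of the dielectric breakdown model \cite{Nie84} that were proposed to describe this change. One is the screened Poisson model of Louis {\em et al.} \cite{Lou92}. The other, which is our subject, is the Biharmonic model of Wang and Canessa \cite{Wan93,Can93}. Its field $u$ and growth probability $P$ obey
\begin{equation}\label{model}
\nabla^2(\nabla^2u)=0,\qquad P\propto|\nabla^2u|^\eta .
\end{equation}

Three conclusions about this model are drawn in Ref.~\cite{Can95}. In planar geometry the transition occurs at a minimum of the growth velocity. In circular geometry it occurs at a radius set by the system size alone, which Ref.~\cite{Wan93} estimates as $L/\sqrt e\approx0.61L$ and associates with the stability of the continuum front. Finally, optical diffraction \cite{Per94} indicates that $d_f$ decreases there. The evidence consists of simulations and a continuum estimate.

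Later studies of bi-Laplacian patterns use numerically iterated conformal maps \cite{Lev02}. The rigorous bounds known to us concern Laplacian growth. Kesten \cite{Kes87} proved $d_f\ge3/2$ for $\eta=1$, and Losev and Smirnov \cite{Los23} proved $d_f\ge2-\eta/2$. Their arguments use the positivity of harmonic measure. The Biharmonic equation has no maximum principle, and $\nabla^2u$ may change sign along the front.

Our aim is to obtain bounds on the velocity and the dimension that hold however ramified the aggregate is. The main results are the sum rule (\ref{sum}), the sharp planar inequality (\ref{planar}), the circular bounds (\ref{disc1}) and (\ref{disc2}), and the dimension bound (\ref{dim}).

\section{The Biharmonic Growth Model}

In planar geometry the system has period $W$ in $x$, the outer wall $\Sigma$ is the line $y=L$, and the aggregate $K$ is a closed set containing the substrate $y\le0$. In circular geometry $\Sigma$ is the circle $r=L$, and $K$ is a nonempty compact set of radius $R=\max_Kr$. In both cases $K$ lies strictly inside the wall.

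The field is $0$ on the aggregate and $1$ on the wall, with zero normal derivative on both. More precisely, $u$ minimizes
\begin{equation}\label{energy}
E=\int f^2\,dA,\qquad f\equiv\nabla^2u,
\end{equation}
among $H^2$ functions that vanish on $K$ and have $u=1$, $\nabla u=0$ on $\Sigma$. We work with this exact solution, where the simulations use a thirteen-point approximation. The growth field $f$ is harmonic outside $K$, and $E$ increases with $K$.

Let $\zeta$ be smooth, equal to $0$ near $K$ and to $1$ near $\Sigma$. Minimality gives $E=\int f\nabla^2\zeta\,dA$, so Green's formula yields
\begin{equation}\label{flux}
E=-\int_\Sigma\partial_\nu f\,dl ,
\end{equation}
where $\nu$ is the outward normal on $\Sigma$.

In Sections 3--5 cavities are filled in, so that the region $\Omega$ between $K$ and $\Sigma$ is connected. The front $\Gamma=\partial K$ is taken to be smooth, and on it $\nu$ points into $\Omega$. The aggregate may have overhangs and arbitrarily fine branches, since no bound will depend on the degree of smoothness. It may also have several pieces, unless we say otherwise.

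We shall compare $u$ with the potential $\psi$ of Laplacian growth, which is harmonic in $\Omega$ with $\psi=0$ on $\Gamma$ and $\psi=1$ on $\Sigma$. Put
\begin{equation}
C=\int_\Sigma\partial_\nu\psi\,dl=\int_\Gamma\partial_\nu\psi\,dl,\qquad
J=\int_\Sigma(\partial_\nu\psi)^2\,dl .
\end{equation}
The capacitance $C$ also increases with $K$.

Two classical facts about the disc are needed. The clamped Green function has the diagonal value $(L^2-r^2)^2/(16\pi L^2)$, by Boggio's formula \cite{Gaz10}. Since $1-u=1$ at a point with $r=R$, the Schwarz inequality gives
\begin{equation}\label{boggio}
L^2E\ge16\pi\,(1-R^2/L^2)^{-2}.
\end{equation}
If $K$ is connected and contains the centre, Gr\"otzsch's theorem \cite{Leh73} gives
\begin{equation}\label{grot}
2\pi/C\le\ln(4L/R).
\end{equation}

\section{Growth Velocity}

As in Ref.~\cite{Can95}, velocity is measured by the growth field on the front. In the continuum the normal speed is $|f|^\eta$. Two quantities will be considered,
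\begin{equation}
v_{\max}=\max_\Gamma f,\qquad
\bar v=\frac{\int_\Gamma f\,p\,dl}{\int_\Gamma p\,dl}\le v_{\max},
\end{equation}
with a positive weight $p$ that we now define.

Set $s=L-y$ and $\kappa=0$ in planar geometry. Set $s=(L^2-r^2)/2L$ and $\kappa=1/L$ in circular geometry. Let $\chi$ be harmonic in $\Omega$, with $\chi=0$ on $\Gamma$ and $\chi=\partial_\nu\psi$ on $\Sigma$. The weight is
\begin{equation}
p=\partial_\nu\psi+s\,\partial_\nu\chi .
\end{equation}
Both terms are positive by Hopf's lemma. They are harmonic fluxes into the aggregate, so $p$ favours its exposed parts.

The sum rule states that, for every shape,
\begin{equation}\label{sum}
\int_\Gamma f\,p\,dl=E-2\kappa J,\qquad
\int_\Gamma p\,dl=2C-2\kappa\int_\Omega\chi\,dA .
\end{equation}

To prove it, let ${\bf e}=-\nabla s$. Then $\partial_ie_j=\kappa\delta_{ij}$, $|{\bf e}|\le1$, and ${\bf e}=\nu$ on $\Sigma$. Consider the Almansi-type combination
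\begin{equation}
k=sf+2\,{\bf e}\cdot\nabla u+2\kappa(1-u).
\end{equation}
The Laplacians of its three terms are $-2\kappa f-2{\bf e}\cdot\nabla f$, $\;2{\bf e}\cdot\nabla f+4\kappa f$ and $-2\kappa f$. Hence $k$ is harmonic. On $\Gamma$ we have $k=sf+2\kappa$. On $\Sigma$ the gradient of $u$ vanishes, so $\partial_\nu^2u=f$, and therefore $k=0$ and $\partial_\nu k=-f+2f=f$.

For two harmonic functions $F$ and $G$, the integral of $F\partial_\nu G-G\partial_\nu F$ is the same over $\Gamma$ and over $\Sigma$. Applying this to the pairs $(f,\psi)$, $(k,\chi)$ and $(1-\psi,\chi)$, and using Eq.~(\ref{flux}), we find
\begin{align}
&\int_\Gamma f\,\partial_\nu\psi\,dl=E+\int_\Sigma f\,\partial_\nu\psi\,dl,\\
&\int_\Gamma(sf+2\kappa)\,\partial_\nu\chi\,dl=-\int_\Sigma f\,\partial_\nu\psi\,dl,\\
&\int_\Gamma\partial_\nu\chi\,dl=J.\label{chiJ}
\end{align}
The unknown wall values of $f$ cancel when the first two lines are added, and the first part of Eq.~(\ref{sum}) follows. Green's formula for $s$ and $\chi$, with $\nabla^2s=-2\kappa$, gives $\int_\Gamma s\,\partial_\nu\chi\,dl=C-2\kappa\int_\Omega\chi\,dA$. This proves the second part.

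Our other tool is an inequality between the Biharmonic and Laplacian problems, valid in both geometries:
\begin{equation}\label{key}
EC\ge12J^2\ge12\,C^4/|\Sigma|^2 .
\end{equation}
Here $|\Sigma|$ is the length of the wall, and the second step is the Schwarz inequality. For the first step we use Rellich's vector field \cite{Rel40},
\begin{equation}
{\bf X}=2({\bf e}\cdot\nabla\psi)\nabla\psi-|\nabla\psi|^2{\bf e}.
\end{equation}
It satisfies $\nabla\cdot{\bf X}=0$ and $|{\bf X}|=|{\bf e}|\,|\nabla\psi|^2$ in $\Omega$, and ${\bf X}\cdot\nu=(\partial_\nu\psi)^2$ on $\Sigma$. The divergence theorem for $u{\bf X}$ then gives
\begin{equation}\label{rellich}
J=\int_\Omega{\bf X}\cdot\nabla u\le\int_\Omega|\nabla u|\,|\nabla\psi|^2
=\int_\Omega(\tfrac12-\psi)\,\nabla\psi\cdot\nabla|\nabla u| .
\end{equation}
The last step is an integration by parts, in which $\nabla u$ vanishes on the whole boundary. For the same reason
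\[
\int_\Omega\bigl|\nabla|\nabla u|\bigr|^2\le\int_\Omega\sum_{i,j}(\partial_i\partial_ju)^2=E .
\]
Moreover,
\[
\int_\Omega(\psi-\tfrac12)^2|\nabla\psi|^2
=\tfrac13\int_\Omega\nabla\cdot\bigl[(\psi-\tfrac12)^3\nabla\psi\bigr]=\frac C{12}.
\]
The Schwarz inequality in Eq.~(\ref{rellich}) now gives $J^2\le EC/12$, as claimed.

\section{Planar Geometry}

Define the effective gap $d=W/C$, which is the distance to the wall of a flat front with the same capacitance. It starts at $L$ and decreases as the aggregate grows. With $\kappa=0$, Eqs.~(\ref{sum}) and (\ref{key}) give
\begin{equation}\label{planar}
v_{\max}\ \ge\ \bar v=\frac{E}{2C}\ \ge\ \frac6{d^2}\ \ge\ \frac6{L^2}.
\end{equation}

The equality $\bar v=6/d^2$ holds exactly when the front is flat. Indeed, a flat front has $u=3\xi^2-2\xi^3$ with $\xi=1-(L-y)/d$, so that $f=6/d^2$ on $\Gamma$ and $E=12W/d^3$. Conversely, equality forces $J=C^2/W$, so $\partial_\nu\psi=1/d$ along the wall. The harmonic function $\psi-\xi$ then has zero value and zero normal derivative on $\Sigma$. It vanishes throughout $\Omega$, and $\Gamma$ is the line $\xi=0$.

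Thus {\em the flat front is the slowest of all aggregates with a given capacitance}. For any growth rule started from the bare substrate, $\bar v$ and $v_{\max}$ take their smallest value at the start and only there. Afterwards they are bounded below by the increasing quantity $6/d^2$.

In a long channel there is a matching upper bound. Let $K$ be connected, and let $\ell$ be the distance from its highest point to the wall. Comparison with a flat front gives $E\le12W/\ell^3$ and $d\ge\ell$. The conformal map $\exp[2\pi(y-L-ix)/W]$ and Eq.~(\ref{grot}) give $d\le\ell+W\ln2/\pi$. Hence $6/d^2\le\bar v\le6d/\ell^3$, and
\begin{equation}\label{long}
\bar v=\frac6{\ell^2}\,\bigl[1+O(W/\ell)\bigr]
\end{equation}
uniformly over all connected shapes.

\section{Circular Geometry}

In the disc every aggregate satisfies
\begin{align}
&\frac25\,\frac EC\le\bar v\le\frac EC,\label{disc1}\\
&L^2\bar v\ge\max\Bigl\{\,8\ln\frac LR-4,\ \ \frac{18}5\Bigl(1-\frac{R^2}{L^2}\Bigr)^{-4/3}\Bigr\}.\label{disc2}
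\end{align}

To see this, put $Y=L^2E/C$. Equation (\ref{key}) gives $Y\ge3C^2/\pi^2$. Multiplying by $Y^2$ and using Eq.~(\ref{boggio}), we get
\begin{equation}\label{Y}
Y^3\ge768\,(1-R^2/L^2)^{-4}>9^3(1-R^2/L^2)^{-4}.
\end{equation}
Equation (\ref{key}) also gives $2J/L\le E/\sqrt{3Y}<E/5$. Since $C\le\int_\Gamma p\,dl\le2C$, the sum rule yields Eq.~(\ref{disc1}). Together with Eq.~(\ref{Y}), this proves the second bound in Eq.~(\ref{disc2}).

For the first bound let $t=\ln(L/R)$. We may assume $t>1/2$. Comparison of $\psi$ with $\ln(r/R)/t$ shows that $\partial_\nu\psi\le1/(Lt)$ on $\Sigma$. Hence $J\le C/(Lt)$ and $L^2E\ge16\pi\ge8tC$. By Eq.~(\ref{chiJ}), $\int_\Gamma p\,dl\le C+LJ/2$. Therefore
\[
L^2\bar v\ge\frac{8t-2/t}{1+1/(2t)}=8t-4 .
\]

A point seed has the field $u=(r/L)^2[1+2\ln(L/r)]$, for which $L^2f=8\ln(L/r)-4$. This vanishes precisely at $r=L/\sqrt e$. Equation (\ref{disc2}) shows that the same expression is a lower bound for the velocity of a grown aggregate, and that the velocity itself never vanishes.

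We next solve the case of a circular front $r=a$. Here $f=A[B-\ln(r/a)]$, and Eq.~(\ref{flux}) gives $E=2\pi A$. The boundary conditions imply $\int_\Omega f\,dA=0$, so $B$ is the area average of $\ln(r/a)$. With $\sigma=2\ln(L/a)$ and $q=e^{-\sigma}$, this average and the corresponding variance are
\[
B=\frac12\Bigl(\frac\sigma{1-q}-1\Bigr),\qquad
{\rm Var}=\frac14\Bigl(1-\frac{q\sigma^2}{(1-q)^2}\Bigr).
\]
Equation (\ref{energy}) reads $E=\pi L^2(1-q)A^2\,{\rm Var}$, which fixes $A$. The energy and the velocity $v=AB$ are
\begin{equation}\label{circle}
L^2E=\frac{16\pi(1-q)}{(1-q)^2-q\sigma^2},\qquad
L^2v=4\,\frac{(\sigma-1)e^\sigma+1}{2\cosh\sigma-2-\sigma^2}.
\end{equation}

This velocity has a single minimum. For $c>0$, the equation $L^2v=4c$ is
\[
(\sigma-1)e^\sigma+1-c\,(2\cosh\sigma-2-\sigma^2)=0 .
\]
The left side is a combination of $e^\sigma,\sigma e^\sigma,e^{-\sigma},1,\sigma,\sigma^2$. By repeated use of Rolle's theorem it has at most five real zeros, counted with multiplicity. It behaves as $\sigma^2/2$ near $0$ and tends to $-\infty$ as $\sigma\to-\infty$, which accounts for three of them. So $v$ takes each value at most twice on $\sigma>0$, and it diverges at both ends of this range.

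The logarithmic derivatives of the numerator and denominator of $v$ are $1.397$ and $1.407$ at $\sigma=3.4$. They are $1.383$ and $1.380$ at $\sigma=3.5$. The minimum is therefore at a radius $a_*$ with
\begin{equation}\label{astar}
0.173<a_*/L<0.183,\qquad L^2v(a_*)\approx17.7 .
\end{equation}
At $a=L/\sqrt e$ the velocity is already $46.4/L^2$, and it is increasing.

A minimum exists for other shapes as well. Let $K$ be connected and contain the centre. When $R=L/10$, comparison with the full disc in Eq.~(\ref{circle}) gives $L^2E<1.29\times16\pi$. Equations (\ref{grot}) and (\ref{disc1}) then give $L^2\bar v<8\times1.29\ln40<39$. On the other hand, Eq.~(\ref{disc2}) gives $L^2\bar v>40$ when $R\le0.004L$ or $R\ge0.92L$. Consequently {\em every connected growth history from the centre to the wall has its smallest $\bar v$ in the range}
\begin{equation}\label{window}
0.004L<R<0.92L .
\end{equation}

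It remains to see whether the circular front changes stability somewhere. Take $r=a+\epsilon\cos m\theta$ with $m\ge2$, and now write $t=\ln(r/a)$ and $T=\ln(L/a)$. To first order the change in $u$ is $-\epsilon\,v\,r\varphi(t)\cos m\theta$, where
\begin{align*}
&\varphi''''-2(m^2+1)\varphi''+(m^2-1)^2\varphi=0,\\
&\varphi(0)=\varphi(T)=\varphi'(T)=0,\qquad\varphi'(0)=1 .
\end{align*}
Put $\Lambda=-\varphi''(0)$. The field on the displaced front is
\[
f=v\,\bigl[1+(\epsilon/a)(\Lambda-2-1/B)\cos m\theta\bigr].
\]
Multiplying the equation for $\varphi$ by $\varphi$ and integrating by parts gives
\begin{align*}
\Lambda&=\int_0^T\bigl[\varphi''^2+2(m^2+1)\varphi'^2+(m^2-1)^2\varphi^2\bigr]dt\\
&=2m+\int_0^T\bigl[\varphi''+2m\varphi'+(m^2-1)\varphi\bigr]^2dt .
\end{align*}
The second line shows that $\Lambda\ge2m$. Since $\int_0^T(3t/T-2)\varphi''dt=2$, the first line and the Schwarz inequality show that $\Lambda\ge4/T$. Averaging the two bounds, $\Lambda\ge m+2/T$. Also $B>T/2$, because the area weight $e^{2t}$ is increasing. For normal speed $|f|^\eta$ with $\eta>0$ we conclude that
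\begin{equation}\label{stab}
\frac{d\ln|\epsilon|}{d\ln a}=\eta\Bigl(\Lambda-2-\frac1B\Bigr)>\eta\,(m-2).
\end{equation}
Every mode $m\ge2$ therefore grows at every radius.

\section{Fractal Dimension Analysis}

We turn to random growth in circular geometry. The aggregate is a union of closed unit cells of the square lattice, starting from the central cell. A perimeter cell is an empty cell that shares a side with $K$. At each step one perimeter cell $Q$ is added, with probability
\begin{equation}\label{rule}
P(Q)=\frac{w(Q)^\eta}{\sum_{Q'}w(Q')^\eta},\qquad
w(Q)=\Bigl(\frac1{|Q|}\int_Qf^2\,dA\Bigr)^{1/2}.
\end{equation}
This is the $\eta$ rule of Ref.~\cite{Can95}, with the site value of $|\nabla^2u|$ replaced by its root mean square over the cell. The denominator is positive, because by Eq.~(\ref{flux}) the harmonic function $f$ is not identically zero in the outer region.

Fix $0<\eta<2/3$ and $0<\alpha<\beta<1$. Let $N$ be the number of occupied cells in the shell $\alpha L<r<\beta L$ when the radius first reaches $\beta L$. We shall prove that there is $c>0$ such that, for all large $L$,
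\begin{equation}\label{dim}
{\rm Prob}\bigl\{N\ge c\,L^{2-3\eta/2}\bigr\}\ge1-e^{-cL}.
\end{equation}
The mass dimension $d_f=\ln N/\ln L$ of every shell thus lies, in the limit, between $2-3\eta/2$ and $2$.

We follow the plan used by Losev and Smirnov \cite{Los23} for Laplacian growth. It combines Kesten's path counting \cite{Kes87} with capacity increments and an entropy estimate of Makarov type \cite{Mak85}. The new step is a lower bound on the denominator in Eq.~(\ref{rule}), for a field of no fixed sign and within a given shell.

Rescale lengths so that the wall has radius $1$ and cells have side $h=1/L$. This does not alter Eq.~(\ref{rule}). Below, $c$ and $M$ denote positive constants that depend only on $\alpha,\beta,\eta$ and may change from line to line. Put
\[
\gamma=(\alpha+\beta)/2,\qquad b=\tfrac1{10}\min(\gamma-\alpha,\,1-\beta).
\]
Throughout the growth $16\pi\le E\le E_1$, where $E_1$ is the energy for a disc of radius $(1+\beta)/2$. We first show that, for small $h$, every aggregate with $\gamma\le R\le\beta$ satisfies
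\begin{equation}\label{Z}
Z\equiv\sum_{Q\subset\{r>\alpha\}}w(Q)^\eta\ge c\,h^{\eta-1},
\end{equation}
where the sum is over perimeter cells.

\medskip\noindent{\em (i) A holomorphic function.}
With $z=x+iy$, the function $g=\partial_xf-i\partial_yf$ is holomorphic outside $K$. If $f$ is harmonic in the disc $D(z,\rho)$ of centre $z$ and radius $\rho$, the interior gradient estimate gives
\begin{equation}\label{interior}
|g(z)|\le M\rho^{-2}\Bigl(\int_{D(z,\rho)}f^2\,dA\Bigr)^{1/2}.
\end{equation}
By Eq.~(\ref{flux}), $\oint g\,dz=-iE$ around any centred circle in $R<r<1$.

Let $z_*$ be a point of $K$ with $|z_*|=R$. The disc $D(z_*(1+b/R),b/2)$ contains a point $z_0$ with $|g(z_0)|\ge c$. Otherwise there would be a sequence of aggregates, with $z_*$ convergent, for which $g$ tends to zero on these discs. By Eq.~(\ref{interior}) and Montel's theorem, a subsequence would converge locally uniformly in the limiting annulus. The limit would vanish on a disc, and hence identically. This contradicts $|\oint g\,dz|\ge16\pi$.

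\medskip\noindent{\em (ii) A contour through the perimeter cells.}
On each side shared by $K$ and a perimeter cell $Q$, erect inside $Q$ the closed isosceles triangle of height $h/4$. Let $K^+$ be the union of $K$ and these triangles. Its boundary consists of their slanted sides.

Let $\delta(z)$ be the distance from $z$ to the nearest corner of a cell of $K$. If $z\notin K^+$, the disc $D(z,\delta/3)$ avoids $K$. If $z$ lies on a slanted side in $Q$, this disc is contained in $Q$. For $z\in\overline{D(z_0,5b)}$ it also lies inside the wall, since $z_*$ is a corner and $|z-z_*|\le13b/2$. For such $z$, Eq.~(\ref{interior}) gives
\begin{align}
&|g|\le M\delta^{-2}\qquad\text{outside }K^+,\label{g1}\\
&|g|\le M\,\frac{w(Q)}h\Bigl(\frac h\delta\Bigr)^2\qquad\text{on a slanted side in }Q.\label{g2}
\end{align}

For $4b\le\rho\le5b$, let $U_\rho$ be the component of $D(z_0,\rho)\setminus K^+$ containing $z_0$. It is simply connected, because $K^+$ is connected and extends outside this disc. Every cell that meets its closure lies in $r>\alpha$. Split its boundary into the part $S$ on $K^+$ and the remaining circular arcs $S'$. Let $\omega_\rho$ be harmonic measure seen from $z_0$. We claim that, for a suitable $\rho$,
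\begin{equation}\label{three}
\omega_\rho(S)\ge c,\qquad
\int_S\ln\frac h\delta\,d\omega_\rho\le M,\qquad
\int_{S'}\ln\frac1\delta\,d\omega_\rho\le M .
\end{equation}

We use Beurling's estimate \cite{Ahl73} in the following form. Suppose a continuum joins a point to the circle of radius $\varepsilon'$ around it. A Brownian path started within $\varepsilon<\varepsilon'$ of the point reaches that circle before touching the continuum with probability at most $(4/\pi)\arctan\sqrt{\varepsilon/\varepsilon'}$. Taking the point $z_*$, with $\varepsilon=3b/2$ and $\varepsilon'=2b$, proves the first claim for every $\rho$.

For the second claim, run a Brownian path from $z_0$ until it hits $K$. Say that a visit begins when the path comes within $h/8$ of a corner, and ends when it is at distance $h/4$ from that corner. Each visit hits $K$ with probability at least $c$, so the mean number of visits is bounded. By Beurling's estimate after inversion about the corner, a visit comes within $\varepsilon h$ of it before hitting $K$ with probability at most $M\varepsilon^{1/2}$. Thus
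\[
\omega_\rho\bigl(S\cap\{\delta<\varepsilon h\}\bigr)\le M\varepsilon^{1/2}.
\]
Integration against $d\varepsilon/\varepsilon$ over $(0,1)$ proves the second claim for every $\rho$.

For the third claim, consider the first time the path comes within $\varepsilon$ of a corner. Except with probability $M\varepsilon^{1/4}$, it then hits $K$ before moving a distance $\sqrt\varepsilon$ from that corner. In that case, the radii $\rho$ for which it leaves $U_\rho$ through $S'\cap\{\delta<\varepsilon\}$ lie in an interval of length $2\sqrt\varepsilon$. Hence
\[
\int_{4b}^{5b}\omega_\rho\bigl(S'\cap\{\delta<\varepsilon\}\bigr)\,d\rho\le M\varepsilon^{1/4}.
\]
Integration against $d\varepsilon/\varepsilon$ proves the third claim on average over $\rho$, and so for some $\rho$. We fix this value.

\medskip\noindent{\em (iii) The bound on $Z$.}
Let $\Phi$ map the unit disc conformally onto $U_\rho$, with $\Phi(0)=z_0$. Since $D(z_0,b/4)\subset U_\rho$, we have $|\Phi'(0)|\ge b/4$. The boundary consists of finitely many segments and arcs. Therefore $\Phi'$ is in the Hardy space $H^1$, and $|\Phi'|d\theta$ is arc length, counted at most twice \cite{Pom92}.

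For each corner $z_j$ the function $1/(\Phi-z_j)$ is univalent, so it belongs to every Hardy space of exponent below $1/2$ \cite{Dur70}. By Eq.~(\ref{g1}), $|g\circ\Phi|\le M\sum_j|\Phi-z_j|^{-2}$. So $g\circ\Phi$ also belongs to a Hardy space.

Every Hardy function $F$ satisfies $\ln|F(0)|\le\langle\ln|F|\rangle$, where the brackets denote the average over the unit circle \cite{Dur70}. It follows that
\begin{equation}\label{submean}
-M\le\eta\ln|g(z_0)|+\ln|\Phi'(0)|\le\bigl\langle\ln\bigl(|g\circ\Phi|^\eta|\Phi'|\bigr)\bigr\rangle .
\end{equation}

Let $I$ be the indicator of $\Phi^{-1}(S)$ on the circle. The arcs $S'$ contribute at most $M$ to the right side, by Eqs.~(\ref{g1}) and (\ref{three}) and the bound $\ln|\Phi'|\le|\Phi'|$. On $S$ we insert Eq.~(\ref{g2}) and use Eq.~(\ref{three}) again. The result is
\[
\bigl\langle I\ln\bigl[(w/h)^\eta|\Phi'|\bigr]\bigr\rangle\ge-M,
\]
where $w$ refers to the cell containing the boundary point. As $\langle I\rangle=\omega_\rho(S)\ge c$, Jensen's inequality gives
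\[
\bigl\langle I\,(w/h)^\eta|\Phi'|\bigr\rangle\ge\langle I\rangle\,e^{-M/\langle I\rangle}\ge c .
\]
Each cell contains a length at most $Mh$ of $S$, so the left side is at most $Mh^{1-\eta}Z$. This proves Eq.~(\ref{Z}).

\medskip\noindent{\em (iv) The energy of an attachment.}
Suppose that adding $Q$ changes $f$ and $E$ into $\tilde f$ and $\tilde E$. The new field is admissible for the old minimum problem, so $\int f(\tilde f-f)\,dA=0$. Since $\tilde f=0$ on $Q$,
\[
\tilde E-E=\int(\tilde f-f)^2dA\ge h^2w(Q)^2 .
\]
Summing over all attached cells, each with its weight at the moment of attachment, we obtain
\begin{equation}\label{budget}
\sum w^2\le E_1h^{-2}.
\end{equation}

\medskip\noindent{\em (v) Counting branches.}
Give each cell an independent Poisson process of unit intensity in the quadrant $t,\xi\ge0$. Attach a perimeter cell $Q$ at time $t$ if it has a point $(t,\xi)$ with $\xi\le w(Q)^\eta$, using the current weight. The sequence of aggregates then has the law (\ref{rule}). Let $t_1$ and $t_2$ be the times at which the radius reaches $\gamma$ and $\beta$. Put $n=\lfloor b/h\rfloor$.

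Start from the cell attached at $t_2$, and repeatedly step to a neighbour attached earlier. Since $\beta-\gamma\ge10b$, this gives a chain of $2n$ distinct adjacent cells attached in order during $(t_1,t_2]$. By Eq.~(\ref{budget}), at least $n$ of them were attached through Poisson points with
\[
\xi\le\xi_0\equiv\bigl(E_1/(nh^2)\bigr)^{\eta/2}\le Mh^{-\eta/2}.
\]

There are at most $Mh^{-2}4^{2n}2^{2n}$ choices of the chain and of these $n$ cells. By the strong Markov property at $t_1$, the probability that $n$ given cells have such points in a given order during $(t_1,t_1+\tau]$ is at most $(\xi_0\tau)^n/n!$. Choose
\[
\tau=\frac n{64e^2\xi_0}\ge c\,h^{\eta/2-1}.
\]
Using $n!\ge(n/e)^n$, we get
\begin{equation}\label{time}
{\rm Prob}\{t_2\le t_1+\tau\}\le Mh^{-2}e^{-n}.
\end{equation}

Between $t_1$ and $t_2$, cells in $r>\alpha$ are attached at the total rate $Z\ge ch^{\eta-1}$, by Eq.~(\ref{Z}). Their number is a unit Poisson process evaluated at $\int Z\,dt$. If $t_2>t_1+\tau$, the integral over $(t_1,t_1+\tau]$ is at least
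\[
\mu=c\,h^{3\eta/2-2}=c\,L^{2-3\eta/2}\ge cL,
\]
and all the cells so counted lie in the shell. A Poisson variable of mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. Together with Eq.~(\ref{time}), this proves Eq.~(\ref{dim}).

\section{Discussion}

In planar geometry, Eq.~(\ref{planar}) shows that the fastest part of a Biharmonic front is never slower than it was on the bare substrate. We have not excluded local dips above the curve $6/d^2$, although Eq.~(\ref{long}) limits those of $\bar v$ in a long channel. Nor have we excluded a minimum of the unweighted mean over the perimeter, which also counts screened sites.

The inequality $E\ge12W/d^3$ behind this result has a hydrodynamic meaning. If $u$ is the stream function of a Stokes flow, it says that the hydraulic aperture of a channel with one flat wall is at most its electrical aperture. Related comparisons are known for slowly varying gaps \cite{Bro89} and for the protrusion heights of a grooved surface in unbounded shear \cite{Luc91}. Equation (\ref{key}) covers any gap and any shape of the rough wall.

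In circular geometry, Eq.~(\ref{window}) supports the idea of a characteristic radius set by the system size. It holds for every growth rule, however, including $\eta=0$, where the field does not influence growth. A velocity minimum is therefore not by itself evidence of a structural transition. Its position is not universally $0.61L$ either, as Eq.~(\ref{astar}) shows. By Eq.~(\ref{stab}), a circular front is unstable on both sides of both radii. The constants in Eqs.~(\ref{disc1}), (\ref{disc2}) and (\ref{window}) have not been optimized, and we do not know whether the circle of radius $a_*$ is the slowest of all shapes.

Finally, Eq.~(\ref{dim}) applies equally inside and outside the proposed transition radius. As $L\to\infty$, any decrease of $d_f$ across that radius is at most $3\eta/2$. It vanishes as $\eta\to0$, the regime associated in Ref.~\cite{Can95} with a change from dense to multibranched growth. The velocity bounds hold for all $\eta$, but the dimension bound gives no information for $\eta\ge2/3$, which includes the usual value $\eta=1$. That range, and the transfer of these results to the thirteen-point discretization, remain open.

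\end{document}
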